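\documentclass[11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{eg}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\bp}{Bas}
\DeclareMathOperator{\dimH}{dim_H}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\GG}{\mathbf G}
\newcommand{\hG}{\widehat G}
\newcommand{\ray}{\overline 0}
\newcommand{\ab}{\mathrm{ab}}

\title{The Basilica operation on spherically transitive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

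\begin{document}

\begin{abstract}
We describe the Basilica groups $\bp_s(G)$, $s\ge2$, of an arbitrary spherically transitive group $G$ of automorphisms of a regular rooted tree, with no self-similarity, fractality or branching assumption. The operation remembers exactly a certain hull of $G$. In terms of this hull we determine the abelianisation, the layer stabilisers and the Hausdorff dimension of $\bp_s(G)$. The group $\bp_s(G)$ is always weakly branch, and it is branch whenever $G$ is. On trees of prime degree we find the optimal lower bound for its dimension in terms of that of $G$. For finitely generated $G$ we give a necessary and sufficient condition for $\bp_s(G)$ to have the congruence subgroup property, or its analogue for a set of primes.
\end{abstract}

\maketitle

\section{Introduction}

Many of the best understood groups acting on rooted trees come in families modelled on a single example. For the Basilica group $\mathcal B$ of Grigorchuk and \.Zuk \cite{GZ02}, such a family was found by Petschick and Rajeev \cite{PR}. Let $T$ be the $m$-regular rooted tree. They define embeddings $\beta_0,\dots,\beta_{s-1}$ of $\Aut(T)$ into itself, which spread the action of an automorphism over every $s$-th layer, and attach to $G\le\Aut(T)$ the \emph{Basilica group} $\bp_s(G)=\langle\beta_0(G),\dots,\beta_{s-1}(G)\rangle$. Applied with $s=2$ to the dyadic odometer $\mathcal O_2$, this gives $\mathcal B$.

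Several properties pass from $G$ to $\bp_s(G)$, among them being weakly branch \cite[Theorem 1.1]{PR}. The finer results of \cite{PR} need strong hypotheses. The layer stabilisers and the Hausdorff dimension of $\bp_s(G)$ are found there when $G$ is self-similar, very strongly fractal and weakly regular branch over a splitting kernel, and a congruence property is proved for Basilica groups of products of odometers. The first Grigorchuk group, for instance, is not covered. Rajeev and Thillaisundaram \cite{RT} recently treated one group outside this range: they showed by direct computation that the second Basilica group of the Grigorchuk--Erschler group is branch, has the congruence subgroup property and has dimension $31/32$.

In this paper we assume only that $G$ is spherically transitive. For a vertex $v$, let $G[v]$ be the group induced by the stabiliser of $v$ on the subtree below $v$, and put $G^{(q)}=G[0^q]$. Write $v*g$ for the automorphism acting as $g$ below $v$ and trivially elsewhere. We set
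\[
 R(G)=\langle\, v*G[v]'\mid v\in T\,\rangle\qquad\text{and}\qquad \hG=G\,R(G),
\]
and call $\hG$ the \emph{hull} of $G$. The hypotheses of \cite{PR} listed above force $\hG=G$. Our first result shows that the hull is the right object in general.

\begin{theorem}\label{thm:structure}
Let $G\le\Aut(T)$ be spherically transitive, let $s\ge2$ and $B=\bp_s(G)$.
\begin{enumerate}[\upshape(i)]
\item For every $i$ we have $\{g\in\Aut(T)\mid\beta_i(g)\in B\}=\hG$. Two spherically transitive groups have the same $s$-th Basilica group if and only if they have the same hull.
\item $B^\ab\cong(\hG/R(G))^s$, and the splitting kernels $K_1,\dots,K_{s-1}$ all equal $G\cap R(G)$. The group $G$ is $s$-split if and only if it is abelian.
\item $B$ is weakly branch, and $R(B)=B'$.
\item $B$ is branch if and only if $\hG$ is branch. This is the case whenever $G$ is branch.
\item If $G$ is finitely generated, then $B$ is just infinite if and only if $\hG^{(q)}/R(G^{(q)})$ is finite for all $q\ge 0$.
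\end{enumerate}
\end{theorem}

Part (ii) answers \cite[Question 4.6]{PR}, which asks whether all abelian spherically transitive groups are $s$-split. Next we obtain a version of \cite[Theorem 1.4]{PR} that holds without its hypotheses. Under those hypotheses, that theorem says that the first of the two families below suffices.

\begin{theorem}\label{thm:stab}
Let $G$ be spherically transitive, $s\ge2$ and $B=\bp_s(G)$. For $n\ge0$, the layer stabiliser $\St_B(n)$ is the normal closure in $B$ of the groups
\begin{align*}
 &\beta_i\big(\St_{\hG}(\lceil (n-i)/s\rceil)\big) &&(0\le i<s),\\
 &0^j*\big[B^{(j)},\,\beta_{s-1}\big(\St_{\hG^{(\lceil j/s\rceil)}}(\lfloor (n-j)/s\rfloor)\big)\big] &&(1\le j\le n).
\end{align*}
\end{theorem}

For $W\le\Aut(T)$ put
\[
 \lambda_n(W)=\log_m|W:\St_W(n)|,\qquad \dimH W=\liminf_{n\to\infty}\,(m-1)m^{-n}\lambda_n(W).
\]
Let $\Gamma$ be the group of automorphisms whose labels are powers of a fixed $m$-cycle. For $W\le\Gamma$, the number $\dimH W$ is the Hausdorff dimension of the closure of $W$ in $\Gamma$, see \cite{BS97}. The \emph{series of obstructions} of \cite{PR} is
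$o_W(n)=m\big(\lambda_n(W)-\lambda_{n-1}(W)\big)-\big(\lambda_{n+1}(W)-\lambda_n(W)\big)$.
We abbreviate $\mu_s=(m^s-1)(1-m^{1-s})$.

\begin{theorem}\label{thm:dim}
Let $G$ be spherically transitive, $s\ge2$ and $B=\bp_s(G)$. Then
\[
 \dimH B=\mu_s\,\liminf_{n\to\infty}\sum_{k=1}^n m^{-sk}\,\lambda_k\big(\hG^{(n-k)}\big).
\]
If $G$ is fractal, then $o_B(sq)=o_{\hG}(q)$ for $q\ge1$, all other $o_B(n)$ with $n\ge 1$ vanish, and
$\dimH B=\lambda_1(G)-\sum_{q\ge1}o_{\hG}(q)\,m^{-sq}$.
\end{theorem}

The proof gives the exact order of every congruence quotient of $B$. For the odometer these orders are known from \cite{PR} and from the work of Pink \cite{Pin13} and Adams and Hyde \cite{AH} on unicritical polynomials. In Examples~\ref{eg:ggs} and~\ref{eg:grig} we evaluate the formula for all $\mathsf{GGS}$-groups on trees of prime degree, and find the value $1-2^{1-3s}$ for both the Grigorchuk and the Grigorchuk--Erschler group.

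\begin{coro}\label{cor:bounds}
Let $G\le\Gamma$ be spherically transitive and $s\ge2$. Then
\[
 \dimH\bp_s(G)\ge\frac{m^s-m}{m^s-1}
\]
and
\[
 1-\dimH\bp_s(G)\le\frac{1+m+\dots+m^{s-1}}{m^{2s-2}}\,(1-\dimH G).
\]
In particular $\dimH\bp_s(G)>\dimH G$ unless $\dimH G=1$.
\end{coro}

So the dimension found in \cite[Theorem 1.7]{PR} for the odometers is the smallest possible one, and the conclusion of \cite[Corollary 1.5]{PR} needs only transitivity. That assumption cannot be dropped: the stabiliser of the ray $000\cdots$ in $\Gamma$ has dimension $1$, while its Basilica groups have dimension $0$. For prime $m$ we determine the best possible inequality. We do not know it for composite $m$.

\begin{theorem}\label{thm:optimal}
Let $m=p$ be a prime, $s\ge2$ and $\alpha\in[0,1]$.
\begin{enumerate}[\upshape(i)]
\item The minimum of $\dimH\bp_s(G)$ over all spherically transitive $G\le\Gamma$ with $\dimH G=\alpha$ is
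\[
 \mu_s\sum_{k\ge1}p^{-sk}\max\Big\{k,\Big\lceil\frac{p^k\alpha-1}{p-1}\Big\rceil\Big\}.
\]
\item Write $1-\alpha=\sum_{k\ge1}a_kp^{-k}$ in base $p$, using the terminating expansion if there are two. The minimum over those $G$ that are moreover self-similar is $1-\sum_{k\ge1}a_kp^{-sk}$.
\end{enumerate}
\end{theorem}

Finally we turn to congruence properties. Let $\pi$ be a set of primes. A subgroup has \emph{$\pi$-index} if its index is finite and has all its prime divisors in $\pi$. A group $W\le\Aut(T)$ has the \emph{$\pi$-CSP} if every normal subgroup of $\pi$-index contains a layer stabiliser. For the set of all primes this is the congruence subgroup property (CSP), see \cite{BSZ12}. For $\pi=\{p\}$ it is the $p$-CSP of Garrido and Uria-Albizuri \cite{GU19}.

\begin{theorem}\label{thm:csp}
Let $G$ be finitely generated and spherically transitive, with all labels in some $\pi$-subgroup of the symmetric group, and let $s\ge2$. Then $\bp_s(G)$ has the $\pi$-CSP if and only if, for every $q\ge0$, every subgroup $U\ge R(G^{(q)})$ of $\pi$-index in $\hG^{(q)}$ satisfies the following.
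\begin{enumerate}[\upshape(a)]
\item $U$ contains a layer stabiliser of $\hG^{(q)}$.
\item If $s=2$ and $U$ contains the stabiliser in $\hG^{(q)}$ of the ray $000\cdots$, then $U$ contains the stabiliser of some vertex $0^k$.
\end{enumerate}
\end{theorem}

\begin{coro}\label{cor:csp}
Let $s\ge2$. The generalised Basilica group $\bp_s(\mathcal O_m^d)$ has the $\pi$-CSP for all $m\ge 2$ and $d\ge 1$, where $\pi$ is the set of prime divisors of $m$. If $G$ is a $\mathsf{GGS}$-group on a tree of prime degree, the first Grigorchuk group or the Grigorchuk--Erschler group, then $\bp_s(G)$ is a just infinite branch group with the CSP.
\end{coro}

The first assertion was proved for prime $m$ in \cite[Theorem 1.10]{PR} when $s>2$, and in \cite{GU19,DFNT} when $s=2$ and $d=1$. Example~\ref{eg:ternary} shows that the Basilica operation does not preserve the CSP, and that condition (b) does not follow from (a).

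Section~\ref{sec:prelim} fixes notation and introduces the hull. Theorem~\ref{thm:structure} is proved in Section~\ref{sec:structure}. Section~\ref{sec:dim} treats layer stabilisers and dimension, and Section~\ref{sec:csp} the congruence properties. Results of \cite{PR} are numbered as in its arXiv version.

\section{Preliminaries and Main Definitions}\label{sec:prelim}

Fix $m,s\ge2$. The vertices of $T$ are the words over $X=\{0,\dots,m-1\}$, and $\ray$ is the ray $000\cdots$. Automorphisms act on the left. The \emph{section} $g|_v$ is defined by $g(vu)=g(v)g|_v(u)$, and the \emph{label} $g|^v\in\Sym(X)$ is its action on $X$. We write $g=g|^\epsilon(g|_x)_{x\in X}$. For $W\le\Aut(T)$, the stabiliser of a vertex or ray $v$ is $\st_W(v)$, and the pointwise stabiliser of $X^n$ is $\St_W(n)$. We put
\[
 W[v]=\st_W(v)|_v,\qquad W^{(n)}=W[0^n],\qquad W^+=W^{(1)}.
\]
The group $W$ is \emph{spherically transitive} if it is transitive on each $X^n$; equivalently, each $W^{(n)}$ is transitive on $X$. It is \emph{self-similar} if it contains all sections of its elements. A spherically transitive group is \emph{fractal} if $W[v]=W$ for all $v$. It is \emph{weakly branch} if for each $n$ the group generated by the $W\cap(v*\Aut(T))$ with $v\in X^n$ is non-trivial, and \emph{branch} if these groups have finite index.

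We use $[a,b]=a^{-1}b^{-1}ab$. If $a,b\in v*\Aut(T)$ and $t(v)\ne v$, then $t^{-1}at$ commutes with $a$ and $b$, and therefore
\begin{equation}\label{eq:double}
 [a,b]=[[t,a],b].
\end{equation}

As our groups need not be self-similar, we normalise sections. Let $W$ be transitive on $X$ and choose $t_x\in W$ with $t_x(0)=x$ and $t_0=1$. For $g\in\Aut(T)$ put
\[
 g\|_x=(t_{g(x)}^{-1}\,g\,t_x)|_0 .
\]
The map $g\mapsto g|^\epsilon(g\|_x)_x$ is conjugation by $(t_x|_0)_x$, and it embeds $W$ in $W^+\wr\Sym(X)$. If $g(0)=0$, then $g\|_0=g|_0$. For a group $M$ normalised by $W^+$, let $X*M$ consist of all $g\in\St(1)$ with $g\|_x\in M$ for every $x$. This is the group generated by the $W$-conjugates of $0*M$.

Recall $R(G)$ and $\hG$ from the introduction. We call $G$ \emph{full} if $\hG=G$.

\begin{lemma}\label{lem:hull}
A spherically transitive group $G$ normalises $R(G)$, and
\[
 R(G)=G'\cdot(X*R(G^+)),\qquad \hG^{+}=\widehat{G^+},\qquad R(\hG)=R(G).
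\]
In particular $\hG$ is a full group and $\hG/R(G)$ is an abelian quotient of $G$.
\end{lemma}

\begin{proof}
Conjugation by $g\in G$ carries $v*G[v]$ to $g(v)*G[g(v)]$. So $R(G)$ is generated by the $G$-conjugates of the groups $0^q*(G^{(q)})'$, and those with $q\ge1$ generate $X*R(G^+)$. This gives the first identity. Hence $\hG=G\cdot(X*R(G^+))$, which gives the second. As $G'\le R(G)$, we have $\hG'\le R(G)$. Applying this to $G^{(q)}$ yields $0^q*(\hG^{(q)})'\le 0^q*R(G^{(q)})\le R(G)$, and the third identity follows.
\end{proof}

\begin{defn}[{\cite[Definitions 2.2, 2.3 and 4.1]{PR}}]
The injective endomorphisms $\beta_0,\dots,\beta_{s-1}$ of $\Aut(T)$ are given by
\[
 \beta_0(g)=g|^\epsilon\big(\beta_{s-1}(g|_x)\big)_{x\in X},\qquad \beta_i(g)=0*\beta_{i-1}(g)\quad(1\le i<s),
\]
and $\bp_s(G)$ is generated by the $\beta_i(G)$. The \emph{splitting kernel} $K_i$ consists of those $g\in G$ for which $\beta_i(g)$ lies in the normal closure in $\bp_s(G)$ of the $\beta_j(G)$ with $j\ne i$. The group $G$ is \emph{$s$-split} if all $K_i$ are trivial.
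\end{defn}

The following facts are immediate from the definition, cf.\ \cite[Lemmas 2.4 and 3.8]{PR}. We have $\beta_i(0^q*g)=0^{sq}*\beta_i(g)$. The element $\beta_i(g)$ lies in $\St(n)$ if and only if $g\in\St(\lceil(n-i)/s\rceil)$. It fixes $\ray$ if and only if $g$ does. In that case it moves only rays whose first non-zero letter is in a position congruent to $i$ modulo $s$, counting from $0$. Hence
\begin{equation}\label{eq:disjoint}
 \text{the groups $\beta_i(\st(\ray))$, $0\le i<s$, generate their direct product.}
\end{equation}

For inductive arguments we allow different groups in different places. A \emph{tuple} is a sequence $\GG=(G_0,\dots,G_{s-1})$ of spherically transitive groups. It is \emph{full} if its entries are. We put
\[
 B(\GG)=\langle\beta_i(G_i)\mid 0\le i<s\rangle,\qquad \GG^+=(G_1,\dots,G_{s-1},G_0^+),
\]
and write $\GG^{(n)}$ for the result of applying $+$ to $\GG$ $n$ times. For $\GG=(G,\dots,G)$, the $i$-th entry of $\GG^{(n)}$ is $G^{(\lfloor(n+i)/s\rfloor)}$. Having chosen $t_x\in G_0$, we normalise sections in $B(\GG)$ by means of the $\beta_0(t_x)$. Then
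\begin{equation}\label{eq:sections}
 \beta_0(g)\|_x=\beta_{s-1}(g\|_x).
\end{equation}

\section{Properties of Basilica groups}\label{sec:structure}

Let $\GG$ be a tuple and $B=B(\GG)$. Let $N$ be the normal closure in $B(\GG^+)$ of the groups $\beta_{i-1}(G_i)$ with $1\le i<s$.

\subsection{The first layer}
Part (iii) of the next lemma builds on the commutator calculation of \cite[Proposition 4.2]{PR}.

\begin{lemma}\label{lem:first}
\begin{enumerate}[\upshape(i)]
\item $B^{(n)}=B(\GG^{(n)})$ for all $n$, and $B$ is spherically transitive.
\item The normal closure in $B$ of $\beta_1(G_1),\dots,\beta_{s-1}(G_{s-1})$ is $X*N$. Thus $B=(X*N)\beta_0(G_0)$.
\item $(B^+)'\le N$, \ $0*(B^+)'\le B'$ and $0*\gamma_3(B^+)\le\gamma_3(B)$.
\item $R(B)=B'\ne1$ and $\beta_i(R(G_i))\le B'$. In particular, replacing each $G_i$ by its hull does not change $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
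(i) By \eqref{eq:sections}, the normalised sections of the generators of $B$ lie in $B(\GG^+)$. The groups $\beta_0(\st_{G_0}(0))$ and $\beta_i(G_i)$, $i\ne0$, fix $0$, and their sections there generate $B(\GG^+)$. So $B^+=B(\GG^+)$. By induction $B^{(n)}=B(\GG^{(n)})$, and this group is transitive on $X$.

(ii) This follows from (i), since $\beta_i(G_i)=0*\beta_{i-1}(G_i)$ for $i\ne 0$.

(iii) Apply \eqref{eq:double} with $a,b\in\beta_{s-1}(G_0^+)$ and an element $t\in\beta_0(G_1)\le N$ moving $0$. It shows that $\beta_{s-1}(G_0^+)$ is abelian modulo $[N,B^+]$. Since $B^+=N\beta_{s-1}(G_0^+)$, we get $(B^+)'=[N,B^+]\le N$. Now $0*(B^+)'=[0*N,\st_B(0)]\le B'$, and then $0*\gamma_3(B^+)=[0*(B^+)',\st_B(0)]\le\gamma_3(B)$.

(iv) Iterating (iii) gives $0^n*(B^{(n)})'\le B'$, so $R(B)=B'$. An element moving $0$ commutes with no non-trivial element of $\beta_1(G_1)$, so $B'\ne1$. Finally, $\beta_i$ maps $0^q*(G_i^{(q)})'$ into $0^{sq}*(B^{(sq)})'\le B'$.
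\end{proof}

\subsection{Relators and the abelianisation}
Let $F=F(\GG)$ be the free product of $G_0,\dots,G_{s-1}$. We call the elements of the factor $G_i$ \emph{letters of type $i$}, and write $\rho_i\colon F\to G_i$ for the retraction killing the other factors. The maps $\beta_i$ define an epimorphism $F\to B$, $w\mapsto\overline w$. The elements of its kernel are the \emph{relators}.

Define a homomorphism $F\to F(\GG^+)\wr\Sym(X)$, $w\mapsto w|^\epsilon(w_x)_x$, as follows. A letter $g$ of type $0$ is sent to $g|^\epsilon(g\|_x)_x$, with entries of type $s-1$. A letter $g$ of type $i\ne0$ is sent to $(g,1,\dots,1)$, with first entry of type $i-1$. We call the $w_x$ the \emph{sections} of $w$. By \eqref{eq:sections} we have $\overline{w_x}=\overline w\|_x$, so sections of relators are relators. Checking on letters, we see that
\begin{equation}\label{eq:rho}
\begin{gathered}
 \rho_0(w)|^\epsilon=w|^\epsilon,\qquad \rho_0(w)\|_x=\rho_{s-1}(w_x),\\
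 \rho_i(w)\equiv\prod_{x\in X}\rho_{i-1}(w_x)\pmod{G_i'}\qquad(i\ne0).
\end{gathered}
\end{equation}

The next lemma is a form of the syllable reduction used in \cite[Sections 3 and 4]{PR}. It holds for any choice of the elements $t_x$ at each stage.

\begin{lemma}\label{lem:descent}
For $n\ge0$, let $\mathcal W_n$ be a conjugation-invariant set of relators in $F(\GG^{(n)})$. Suppose that every element of $\mathcal W_n$ has a section in $\mathcal W_{n+1}$, and that not all $\mathcal W_n$ are empty. Then some $\mathcal W_n$ contains a product $w$ of letters fixing $\ray$. For this element, $\rho_i(w)=1$ for all $i$.
\end{lemma}

\begin{proof}
Choose $w=u_\ell\cdots u_1\in\mathcal W_n$ with the number $\ell$ of letters minimal over all $n$. If $\ell=0$ we are done, and $\ell\ne1$ as the $\beta_i$ are injective. By minimality, cyclically consecutive letters have different types.

Pick $x$ with $w_x\in\mathcal W_{n+1}$. Put $x_0=x$ and $x_j=\overline{u_j}(x_{j-1})$, so that $x_\ell=x_0$. Then $w_x=u_\ell'\cdots u_1'$ with letters $u_j'=(u_j)_{x_{j-1}}$, and by minimality none of these is trivial. So $x_{j-1}=x_j=0$ whenever $u_j$ has non-zero type. Of two cyclically consecutive letters at least one has non-zero type, so all $x_j$ are $0$. Thus every $\overline{u_j}$ fixes $0$ and has section $\overline{u_j'}$ there. The element $w_0=u'_\ell\cdots u'_1$ is again minimal, so the argument can be repeated. It follows that every $\overline{u_j}$, and hence every $u_j$, fixes $\ray$. The last assertion is a consequence of \eqref{eq:disjoint}.
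\end{proof}

\begin{prop}\label{prop:phi}
Let $\GG$ be full. There are homomorphisms
\[
 \phi_i\colon B\to G_i/R(G_i),\qquad \overline w\mapsto\rho_i(w)R(G_i),
\]
and together they induce an isomorphism $B^\ab\cong\prod_iG_i/R(G_i)$. The image of $\St_B(n)$ under $\phi_i$ equals the image of $\St_{G_i}(q_i)$, where $q_i=\lceil(n-i)/s\rceil$.
\end{prop}

\begin{proof}
Call a relator $w\in F(\GG)$ bad if $\rho_i(w)\notin R(G_i)$ for some $i$, and likewise for each $\GG^{(n)}$. By \eqref{eq:rho} and Lemma~\ref{lem:hull}, a bad relator has a bad section. By Lemma~\ref{lem:descent} there are no bad relators, so the $\phi_i$ are well defined. By Lemma~\ref{lem:first}(iv), the $\beta_i$ induce a homomorphism $\prod_iG_i/R(G_i)\to B^\ab$, and it is inverse to the one induced by the $\phi_i$.

We have $\beta_i(\St_{G_i}(q_i))\le\St_B(n)$. Conversely, we show by induction on $n$, for all full tuples, that $\overline w\in\St(n)$ implies $\rho_i(w)\in R(G_i)\St_{G_i}(q_i)$. This is trivial for $n=0$. For $n\ge1$, apply the induction hypothesis to the $w_x$. It gives $\rho_{i-1}(w_x)\in R(G_i)\St_{G_i}(q_i)$ for $i\ne0$, and $\rho_{s-1}(w_x)\in R(G_0^+)\St(q_0-1)$. By \eqref{eq:rho} the claim follows for $i\ne0$. For $i=0$ we obtain, as $G_0$ is full,
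\begin{equation}\label{eq:rho0}
 \rho_0(w)\in(X*R(G_0^+))\St_{G_0}(q_0)\le R(G_0)\St_{G_0}(q_0).\qedhere
\end{equation}
\end{proof}

Since $(B^+)'\le N$, the proposition applied to $\GG^+$ shows that, for full $\GG$,
\begin{equation}\label{eq:N}
 N=\ker\big(\phi_{s-1}\colon B^+\to G_0^+/R(G_0^+)\big).
\end{equation}

\begin{prop}\label{prop:max}
If $\GG$ is full, $g\in\Aut(T)$ and $\beta_i(g)\in B$, then $g\in G_i$.
\end{prop}

\begin{proof}
Regard each $F_n=F(\GG^{(n)})$ as a subgroup of the free product of $s$ copies of $\Aut(T)$, using at stage $n$ the elements $t_x$ chosen for $\GG^{(n)}$. Let $\mathcal W_n$ consist of the conjugates of relators $uw$, where $w\in F_n$ and $u$ is a letter outside $F_n$. We must show that $\mathcal W_0$ is empty. If $u$ has type $i$, then $\rho_i(uw)\ne1$. By Lemma~\ref{lem:descent} it is therefore enough to find a section of $uw$ in $\mathcal W_{n+1}$. To ease notation let $n=0$.

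If $u$ has non-zero type, the section at $\overline w^{-1}(0)$ will do. Let $u$ have type $0$. If some $u\|_y$ is outside $G_0^+$, the section at $\overline w^{-1}(y)$ will do. Otherwise all sections of $uw$ are relators in $F_1$. Then Proposition~\ref{prop:phi} and \eqref{eq:rho} give $u\rho_0(w)\in X*R(G_0^+)\le G_0$, contrary to $u\notin G_0$.
\end{proof}

\subsection{Normal subgroups and branching}

\begin{lemma}\label{lem:normal}
Every non-trivial normal subgroup $M$ of $B$ contains $0^n*\gamma_3(B^{(n)})$ for all large $n$.
\end{lemma}

\begin{proof}
Some element of $M$ moves a vertex $0^k$. Since $0^k*(B^{(k)})'\le B$, the identity \eqref{eq:double} gives $0^k*(B^{(k)})''\le M$. By Lemma~\ref{lem:first}(iii), it remains to prove $00*\gamma_3(B^{(2)})\le B''$ for every tuple.

Let $t\in B$ move $0$. For $\nu\in N$, the commutator $[t,0*\nu]$ fixes $0$ and has section $\nu$ there. So $(B')^+\ge N$. The same statement for $\GG^+$, together with $N\ge(B^+)'$, shows that $N^+$ contains the images under $\beta_0,\dots,\beta_{s-2}$ of the first $s-1$ entries of $\GG^{(2)}$. As $N\ge\beta_0(G_1)$, it also contains $\beta_{s-1}(G_1^+)$. Hence $(B')^{(2)}=B^{(2)}$, and
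\[
 B''\ge[00*(B^{(2)})',\st_{B'}(00)]=00*\gamma_3(B^{(2)}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
By Lemma~\ref{lem:first}(iv) we have $B=B(\hG,\dots,\hG)$. Now (i) follows from Proposition~\ref{prop:max}, and (iii) from Lemma~\ref{lem:first}(iv) applied to all $B^{(n)}$.

(ii) The abelianisation is given by Proposition~\ref{prop:phi}. For $i\ne0$, the normal closure of the $\beta_j(G)$ with $j\ne i$ contains $\beta_i(G)'$ by \eqref{eq:double}. It thus contains $B'$ and equals $\ker\phi_i$, so $K_i=G\cap R(G)\ge G'$. Also $K_0\le R(G)$, as $\phi_0$ kills the $\beta_j(G)$ with $j\ne0$. If $G$ is abelian, then $R(G)=1$. This proves (ii).

(iv) For a spherically transitive group $W$ put $P_n(W)=\{h\mid 0^n*h\in W\}$. The group $\St_W(n)$ embeds in a product of $m^n$ copies of $W^{(n)}$. Its image contains $P_n(W)^{m^n}$ and projects to a subgroup of finite index in each factor. So $W$ is branch if and only if $|W^{(n)}:P_n(W)|$ is finite for all $n$, or equivalently for infinitely many $n$.

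By (i), $\beta_i(h)\in P_{sq}(B)$ if and only if $h\in P_q(\hG)$. Moreover $P_{sq}(B)$ contains the derived subgroup of $B^{(sq)}=\bp_s(\hG^{(q)})$. So $P_{sq}(B)$ has finite index in $B^{(sq)}$ if and only if $P_q(\hG)$ has finite index in $\hG^{(q)}$. The latter holds when $G$ is branch, since $P_q(\hG)\ge P_q(G)R(G^{(q)})$.

(v) The groups $B^{(n)}$ are finitely generated. If all $\hG^{(q)}/R(G^{(q)})$ are finite, then so are all $(B^{(n)})^\ab$, and hence all $B^{(n)}/\gamma_3(B^{(n)})$. The normal closure of $0^n*\gamma_3(B^{(n)})$ then has finite index, and $B$ is just infinite by Lemma~\ref{lem:normal}. Conversely, the normal closure of $0^n*(B^{(n)})'$ is non-trivial and lies in the kernel of the epimorphism $\st_B(0^n)\to(B^{(n)})^\ab$. So if $B$ is just infinite, all $(B^{(n)})^\ab$ are finite.
\end{proof}

\section{Layer Stabilisers and Hausdorff dimension}\label{sec:dim}

\subsection{Layer Stabilisers}

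\begin{proof}[Proof of Theorem~\ref{thm:stab}]
We prove the statement for all full tuples $\GG$, by induction on $n$. In the first family $\hG$ is replaced by $G_i$, and in the second $\hG^{(\lceil j/s\rceil)}$ is replaced by the last entry of $\GG^{(j)}$. The case $n=0$ is clear. Let $n\ge1$ and $q=\lceil n/s\rceil$, and let $M$ be the normal closure in question. All the listed groups lie in $\St_B(n)$.

Every $\overline w\in B$ lies in $(X*N)\beta_0(\rho_0(w))$, and $\beta_0(X*R(G_0^+))\le X*N$ by \eqref{eq:N}. So \eqref{eq:rho0} yields
\[
 \St_B(n)=\big(X*\St_N(n-1)\big)\,\beta_0(\St_{G_0}(q)),
\]
and it suffices to show $0*\St_N(n-1)\le M$.

One of the groups listed for $\St_{B^+}(n-1)$ is $S=\beta_{s-1}(\St_{G_0^+}(q-1))$. Let $L$ be the normal closure in $B^+$ of the others. Then $L\le N$ and $0*L\le M$. By induction $\St_{B^+}(n-1)=L\,[B^+,S]\,S$, and therefore
\[
 \St_N(n-1)=L\,[B^+,S]\,(S\cap N).
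\]
The group $0*[B^+,S]$ is the member $j=1$ of the second family. By \eqref{eq:N}, an element of $S\cap N$ has the form $\beta_{s-1}(h)$ with $h\in R(G_0^+)\cap\St(q-1)$. Then $0*h\in\St_{G_0}(q)$ and $0*\beta_{s-1}(h)=\beta_0(0*h)\in M$.
\end{proof}

\subsection{Hausdorff Dimension}
For a spherically transitive group $W$ and $k\ge1$ put
\[
 \delta_k(W)=\lambda_k(W)-m\lambda_{k-1}(W^+),\qquad A_k(W)=\widehat W/R(W)\St_{\widehat W}(k).
\]
Normalised sections embed $W/\St_W(k)$ in $\big(W^+/\St_{W^+}(k-1)\big)\wr\Sym(X)$, with index $m!\,m^{-\delta_k(W)}$.

\begin{prop}\label{prop:delta}
Let $\GG$ be full, $n\ge1$ and $q=\lceil n/s\rceil$. Let $I$ be the image of $G_0$ in $A_{q-1}(G_0^+)\wr\Sym(X)$. Then
\[
 \delta_n(B(\GG))=\delta_q(G_0)=\log_m|I|-m\log_m|A_{q-1}(G_0^+)|.
\]
\end{prop}

\begin{proof}
Write $A=A_{q-1}(G_0^+)$. By \eqref{eq:N} and Proposition~\ref{prop:phi}, the map $\phi_{s-1}$ induces an epimorphism $B^+\to A$ with kernel $N\St_{B^+}(n-1)$. As $X*N\le B$, the image of $B$ in $\big(B^+/\St_{B^+}(n-1)\big)\wr\Sym(X)$ contains the kernel of the projection onto $A\wr\Sym(X)$. By Lemma~\ref{lem:first}(ii) and \eqref{eq:sections}, it projects onto $I$. Hence
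\[
 m!\,m^{-\delta_n(B)}=|A\wr\Sym(X):I|.
\]
Since $X*R(G_0^+)\le G_0$, the same reasoning shows that this index equals $m!\,m^{-\delta_q(G_0)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
By telescoping and Proposition~\ref{prop:delta},
\[
 \lambda_l(B)=\sum_{j=0}^{l-1}m^j\delta_{l-j}(B^{(j)})=\sum_{j=0}^{l-1}m^j\,\delta_{\lceil(l-j)/s\rceil}\big(\hG^{(\lfloor j/s\rfloor)}\big).
\]
Put $z=m^s$ and $S_n=\sum_{k=1}^nz^{-k}\delta_k(\hG^{(n-k)})$. Let $l=sn+r$ with $0\le r<s$. Sorting the terms according to $j$ modulo $s$, we find
\[
 (m-1)m^{-l}\lambda_l(B)=(z-zm^{-r})S_{n+1}+(zm^{-r}-1)S_n .
\]
The two coefficients are non-negative with sum $z-1$, and the first vanishes for $r=0$. Thus $\dimH B=(z-1)\liminf S_n$. By the definition of $\delta_k$,
\[
 S_n=\Big(1-\frac mz\Big)\sum_{k=1}^nz^{-k}\lambda_k(\hG^{(n-k)})+mz^{-n-1}\lambda_n(\hG).
\]
The last term tends to $0$, because $\lambda_n(\hG)=O(m^n)$ and $s\ge2$. This proves the first formula.

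If $G$ is fractal, then $\hG^+=\hG$ and $B^+=B$. For a group with $W^+=W$ one has $o_W(n)=\delta_n(W)-\delta_{n+1}(W)$, so Proposition~\ref{prop:delta} gives the stated values of $o_B$. Moreover
\[
 \dimH B=(z-1)\sum_{k\ge1}z^{-k}\delta_k(\hG)=\delta_1(\hG)-\sum_{q\ge1}o_{\hG}(q)z^{-q},
\]
and $\delta_1(\hG)=\lambda_1(G)$.
\end{proof}

For self-similar fractal groups, ordinary sections may be used to compute $|I|$, since the $t_x|_0$ lie in the group.

\begin{eg}\label{eg:ggs}
Let $m=p$ be prime. Let $G=\langle a,b\rangle$, where $a$ is the rooted $p$-cycle and $b=(b,a^{e_1},\dots,a^{e_{p-1}})$ with $0\ne(e_i)\in\F_p^{p-1}$. This $\mathsf{GGS}$-group is self-similar and fractal. Let $t$ be the rank of the circulant matrix with first row $(0,e_1,\dots,e_{p-1})$.

The group $G/\St_G(2)$ has order $p^{1+t}$ and is generated by two elements of order $p$, so its abelianisation is $(\Z/p)^2$. Since $X*R(G)\le\St(2)$, we get $A_1(G)\cong\Z/p$ and $A_k(G)=\hG/R(G)\cong(\Z/p)^2$ for $k\ge2$. The $p$ conjugates of $b$ under $\langle a\rangle$ are linearly independent in $A_2(G)^p$. So Proposition~\ref{prop:delta} gives $\delta_1(\hG)=1$, $\delta_2(\hG)=1+t-p$ and $\delta_k(\hG)=1-p$ for $k\ge3$. Hence
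\[
 \dimH\bp_s(G)=1-(p-t)p^{-s}-tp^{-2s}.
\]
This was known for periodic $G$ with non-symmetric defining vector \cite[Example 4.17]{PR}.
\end{eg}

\begin{eg}\label{eg:grig}
The first Grigorchuk group and the Grigorchuk--Erschler group act on the binary tree, and are self-similar and fractal. Each is generated by the rooted involution $a$ and a Klein four-group $E$ of elements $u=(\theta(u),a^{\omega(u)})$. Here $\theta\in\Aut(E)$, and $\omega$ and $\omega\theta$ are independent characters $E\to\Z/2$.

The parities of the numbers of non-trivial labels on the layers $0$, $1$ and $2$ define an epimorphism $\hG\to(\Z/2)^3$ that kills $R(G)$. So $G$ induces a full Sylow $2$-subgroup of $\Sym(X^3)$, and $A_k(G)=\hG/R(G)\cong(\Z/2)^3$ for $k\ge3$. The image of $\St_G(1)$ in $A_3(G)^2$ has rank $4$. Thus $\delta_k(\hG)=1$ for $k\le3$, and $\delta_k(\hG)=5-6=-1$ for $k\ge4$. Hence
\[
 \dimH\bp_s(G)=1-2^{1-3s}.
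\]
For the Grigorchuk--Erschler group and $s=2$ this agrees with \cite[Proposition 3.6]{RT}. The hull has dimension $3/4$, whereas the first Grigorchuk group has dimension $5/8$ \cite{Gri00}. So $\hG$ cannot be replaced by $G$ in Theorem~\ref{thm:dim}.
\end{eg}

\subsection{Optimal bounds}
Let $G\le\Gamma$ be spherically transitive, so that $\hG\le\Gamma$. Put $\alpha=\dimH G$, $\kappa=(1-\alpha)/(m-1)$ and $z=m^s$. For $0\le k\le n$ let
\[
 D_k(n)=\frac{m^k-1}{m-1}-\lambda_k(\hG^{(n-k)}),\qquad \overline D_k=\frac{m^k-1}{m-1}-k .
\]
Since $\mu_s\sum_{k\ge1}z^{-k}(m^k-1)/(m-1)=1$, Theorem~\ref{thm:dim} becomes
\begin{equation}\label{eq:codim}
 1-\dimH\bp_s(G)=\mu_s\limsup_{n\to\infty}\sum_{k=1}^nD_k(n)z^{-k}.
\end{equation}
Transitivity gives $0\le D_k(n)\le\overline D_k$; in particular $D_1(n)=0$. A spherically transitive group $W\le\Gamma$ embeds in $W^+\wr\Z/m$, so $\delta_k(W)\le1$. Hence $D_k(n)\ge mD_{k-1}(n)$. Together with $G\le\hG$ this shows
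\begin{equation}\label{eq:D}
 m^{-k}D_k(n)\le m^{-n}D_n(n),\qquad \limsup_{n\to\infty}m^{-n}D_n(n)\le\kappa .
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:bounds}]
As $\lambda_k\ge k$ for spherically transitive groups, Theorem~\ref{thm:dim} gives $\dimH\bp_s(G)\ge\mu_s\sum_kkz^{-k}=(z-m)/(z-1)$. By \eqref{eq:codim} and \eqref{eq:D},
\[
 1-\dimH\bp_s(G)\le\mu_s\,\kappa\sum_{k\ge2}(m/z)^k=\frac{(z-1)m^2}{(m-1)z^2}\,(1-\alpha).
\]
The factor in front of $1-\alpha$ is the stated one, and it is less than $1$.
\end{proof}

Now let $m=p$ be prime. Our extremal groups are Kaloujnine's parallelotopic groups \cite{Kal48}. Groups with prescribed base $p$ digits of their dimension, of the kind we use for Theorem~\ref{thm:optimal}(ii), were constructed by Fari\~na-Asategui \cite{Far}.

Identify $X$ with $\F_p$, and $g\in\Gamma$ with the sequence of its label functions $g_j\colon\F_p^j\to\F_p$, $j\ge0$. Then $(gh)_j=g_j\circ h+h_j$. The \emph{height} of a monomial $x_0^{i_0}\cdots x_{j-1}^{i_{j-1}}$ with exponents less than $p$ is $\sum_l i_lp^l$. Let $V_j(r)$ be the $r$-dimensional space spanned by the monomials of height less than $r$. For integers $0\le c_j<p^j$ put
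\[
 \Pi(\mathbf c)=\{g\in\Gamma\mid g_j\in V_j(p^j-c_j)\text{ for all }j\ge 0\}.
\]

\begin{lemma}\label{lem:kal}
The set $G=\Pi(\mathbf c)$ is a full spherically transitive group. For $v\in X^q$ we have $G|_v=G[v]=\Pi\big((\lfloor c_{j+q}/p^q\rfloor)_j\big)$. Consequently
\[
 D_k(n)=\sum_{j=1}^k\lfloor c_{n-j}/p^{n-k}\rfloor .
\]
\end{lemma}

\begin{proof}
Substitute $x_l+h_l(x_0,\dots,x_{l-1})$ for each $x_l$ in a monomial, and expand. In every term other than the original one, the exponent of some $x_l$ has dropped and those of the later variables are unchanged. So $f\circ h-f\in V_j(r-1)$ for $f\in V_j(r)$ and $h\in\Gamma$. Therefore $G$ is a closed submonoid, and hence a subgroup, of $\Gamma$. It also follows that $g\mapsto g_j+V_j(p^j-c_j-1)$ is a homomorphism from $G$ to an abelian group, so that
\begin{equation}\label{eq:kalcomm}
 g_j\in V_j(p^j-c_j-1)\qquad\text{for }g\in G'.
\end{equation}
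Constant label functions are allowed, so $G$ is spherically transitive.

A monomial in $j+q$ variables is a product of one in the first $q$ variables and one in the last $j$. If these have heights $h'$ and $h''$, the product has height $h'+p^qh''$. Put $r=p^{j+q}-c_{j+q}$ and $r'=\lceil r/p^q\rceil$. Then setting the first $q$ variables equal to $v$ maps $V_{j+q}(r)$ onto $V_j(r')$. This gives the description of $G|_v$ and $G[v]$, and the formula for $\lambda_k(G^{(n-k)})$. For $f\in V_j(r'-1)$, the product of $f$ with the indicator function of $v$ involves only heights less than $p^q(r'-1)<r$. By \eqref{eq:kalcomm} for $G[v]$, we obtain $v*G[v]'\le G$. So $G$ is full.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
(i) Put $D_k^*=\min\{\overline D_k,\lfloor p^k\kappa\rfloor\}$. The asserted minimum equals $1-\mu_s\sum_kD_k^*z^{-k}$. The $D_k(n)$ are integers, so by \eqref{eq:D} we have $D_k(n)\le D_k^*$ for fixed $k$ and large $n$. As $D_k(n)\le p^k$, the lower bound follows from \eqref{eq:codim} by dominated convergence.

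We construct a group attaining it. Let $e_k=D_k^*-pD_{k-1}^*$. Let $k_0\in[1,\infty]$ be the supremum of all $k$ with $\overline D_k\le p^k\kappa$. Since $\overline D_k-p\overline D_{k-1}=(k-1)(p-1)$, we have
\begin{align*}
 &e_k=(k-1)(p-1)&&\text{for }k\le k_0,\\
 &0\le e_k<(k-1)(p-1)&&\text{for }k=k_0+1,\\
 &0\le e_k\le p-1&&\text{for }k>k_0+1.
\end{align*}
So there are digits $a_{j,i}\in\{0,\dots,p-1\}$, for $i,j\ge1$, with $\sum_{i+j=k}a_{j,i}=e_k$. We choose them by filling the places with smaller $j$ first. If $a_{j+1,i}>0$, then $i+j\le k_0$ and $a_{j,i}=p-1$. Thus, for each $M\ge1$, the numbers
\[
 y_j^M=\sum_{i=1}^{M-j}a_{j,i}p^{-i}\qquad(1\le j\le M)
\]
are non-increasing in $j$, and $\sum_jy_j^Mp^{-j}=p^{-M}D_M^*\le\kappa$. Put $c_{M^2-j}=p^{M^2-j}y_j^M$ for $1\le j\le M$, let all other $c_l$ be $0$, and take $G=\Pi(\mathbf c)$. By Lemma~\ref{lem:kal}, for $k\le M$,
\[
 D_k(M^2)=\sum_{j=1}^k\lfloor p^{k-j}y_j^M\rfloor=\sum_{i+j\le k}a_{j,i}p^{k-i-j}=D_k^* .
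\]

It remains to check that $\dimH G=\alpha$; then \eqref{eq:codim} shows that $G$ attains the bound. Let $M^2-M<n\le M^2+M$. In $p^{-n}D_n(n)=\sum_{l<n}p^{-n}c_l$, the terms with $l<M^2-M$ contribute at most $p^{-M}$, as they vanish for $l>M^2-2M$. By the monotonicity of the $y_j^M$, the other terms contribute at most $p^{-M}D_M^*$, with equality for $n=M^2$. As $p^{-M}D_M^*\to\kappa$, we get $\limsup p^{-n}D_n(n)=\kappa$. Since $G$ is full, this means $\dimH G=\alpha$.

(ii) Let $G$ be self-similar. The groups $\hG^{(q)}$ form a descending chain, so for fixed $k$ the number $D_k(n)$ takes a constant value $D_k$ for large $n$. For large $q$, the difference $D_k-pD_{k-1}=1-\delta_k(\hG^{(q)})$ is the logarithm of the index of $\hG^{(q)}$ in $\hG^{(q+1)}\wr\Z/p$ modulo the $k$-th layer stabiliser. So it is non-decreasing in $k$. Equivalently, the integers $c_j=D_{j+1}-D_j$ satisfy $c_j\ge pc_{j-1}$. By \eqref{eq:D},
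\[
 p^{-j}c_j\le\lim_lp^{-l}c_l=(p-1)\lim_kp^{-k}D_k\le1-\alpha .
\]
Also $c_j<p^j$, because $\lambda_{j+1}(W)\ge1+\lambda_j(W^+)$ for spherically transitive $W$. Hence $c_j\le c_j^*=\sum_{k\le j}a_kp^{j-k}$, and \eqref{eq:codim} gives
\[
 1-\dimH\bp_s(G)=\Big(1-\frac pz\Big)\sum_{j\ge0}c_jz^{-j}\le\Big(1-\frac pz\Big)\sum_{j\ge0}c_j^*z^{-j}=\sum_{k\ge1}a_kz^{-k}.
\]
Finally, $\lfloor c^*_{j+q}/p^q\rfloor=c_j^*$. So by Lemma~\ref{lem:kal} the group $\Pi(\mathbf c^*)$ is self-similar and has $D_{j+1}-D_j=c_j^*$. It therefore has dimension $\alpha$ and attains the bound.
\end{proof}

\section{Congruence properties of Basilica groups}\label{sec:csp}

The cases $s=2$ and $s\ge3$ differ in the nilpotent quotients of class two. For the odometers this is visible in \cite[Theorem 1.9]{PR}. The next two lemmas describe the difference for an arbitrary full tuple $\GG$, with $B=B(\GG)$.

\begin{lemma}\label{lem:lift}
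If $s\ge3$, then $0^k*(B^{(k)})'\le\gamma_3(B)$ for all $k\ge2$. If $s=2$, then for all $k\ge1$
\[
 0^{2k}*(B^{(2k)})'\le\gamma_3(B)\,\big[\beta_0(\st_{G_0}(0^k)),\beta_1(\st_{G_1}(0^k))\big].
\]
\end{lemma}

\begin{proof}
The right-hand sides are normal in $B$. So it suffices to consider the normal generators $c=[\beta_i(g),\beta_j(h)]$ of $(B^{(n)})'$, where $n=k$ or $n=2k$. We say that $c$ has type $(i,j)$. If $i,j\ne0$, then $c\in\gamma_3(B^{(n)})$ by \eqref{eq:double}, and we are done by Lemma~\ref{lem:first}(iii).

Otherwise at most one of $i,j$ equals $s-1$. Then $0*c$ is a commutator in $B^{(n-1)}$ of type $(i+1,j+1)$, read modulo $s$. Indeed, an entry of type less than $s-1$ is kept. An entry $g$ of type $s-1$ is replaced by an element $\tilde g$ fixing $0$ with $\tilde g|_0=g$.

We repeat this step as long as the type contains a zero. If $s\ge3$ or $i=j$, a type without zero is reached after at most two steps. If $s=2$ and $i\ne j$, we arrive in $B$ after $2k$ steps. Each entry has then been replaced $k$ times, so it fixes $0^k$.
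\end{proof}

\begin{lemma}\label{lem:heis}
Let $s=2$ and let $Q$ be nilpotent of class at most two. For $i=0,1$, let $\eta_i\colon G_i\to Q$ be a homomorphism killing $R(G_i)$ and $\st_{G_i}(\ray)$. Then there is a homomorphism $B\to Q$ sending $\beta_i(g)$ to $\eta_i(g)$.
\end{lemma}

\begin{proof}
Let $\eta\colon F(\GG)\to Q$ extend $\eta_0$ and $\eta_1$. The rule $\eta_0^+(k|_0)=\eta_0(k)$, for $k\in\st_{G_0}(0)$, defines a homomorphism on $G_0^+$, because $k|_0=1$ implies that $k$ fixes $\ray$. It kills $R(G_0^+)$ and $\st_{G_0^+}(\ray)$. So $(\eta_1,\eta_0^+)$ satisfies the hypotheses for $\GG^+$ and defines a map $\eta^+$ on $F(\GG^+)$, and so on. By Lemma~\ref{lem:descent}, it is enough to show that a relator $w$ is killed by $\eta$ whenever all $w_x$ are killed by $\eta^+$.

Write
\[
 w=\Big(\prod_j t_{x_j}k_j\,h_j\,k_j^{-1}t_{x_j}^{-1}\Big)g,
\]
with $h_j\in G_1$, $k_j\in\st_{G_0}(0)$ and $g=\rho_0(w)$. By Proposition~\ref{prop:phi} and \eqref{eq:rho}, $g\in X*R(G_0^+)$. Since $t_x\|_0=1$, we have
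\[
 w_x=\Big(\prod_{j:\,x_j=x}k_j|_0\,h_j\,(k_j|_0)^{-1}\Big)g\|_x .
\]
The group $\eta_1(G_1)$ is abelian and $Q$ has class at most two, so all conjugates of the $\eta_1(h_j)$ commute with one another. Therefore
\[
 \eta(w)=\prod_{x\in X}\eta_0(t_x)\,\eta^+(w_x)\,\eta_0(t_x)^{-1}=1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:csp}]
Let $B=\bp_s(G)$, and write $H_q=\hG^{(q)}$, so that $B^{(sq)}=\bp_s(H_q)$. The abelian groups $H_q/R(H_q)$ are finitely generated.

\emph{The conditions are sufficient.} Let $M\trianglelefteq B$ have $\pi$-index $e$. By Lemma~\ref{lem:normal}, $M$ contains $0^n*\gamma_3(B^{(n)})$ for some $n=sq$. We first show that, after increasing $q$,
\begin{equation}\label{eq:comm}
 0^n*(B^{(n)})'\le M .
\end{equation}
For $s\ge3$ this is Lemma~\ref{lem:lift}. Let $s=2$ and $L=\{c\in(B^{(n)})'\mid 0^n*c\in M\}$. This group contains $\gamma_3(B^{(n)})$ and all $e$-th powers of elements of $(B^{(n)})'$. So the pairing $(g,h)\mapsto[\beta_0(g),\beta_1(h)]L$ on $H_q$ is bimultiplicative, and it is trivial if either argument lies in $H_q^eR(H_q)$. By \eqref{eq:disjoint}, it is therefore trivial on $U\times U$, where $U=H_q^eR(H_q)\st_{H_q}(\ray)$. The subgroup $U$ has $\pi$-index, so by (b) it contains some $\st_{H_q}(0^k)$. Now Lemma~\ref{lem:lift} gives \eqref{eq:comm} with $n+2k$ in place of $n$.

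For $v\in X^n$ choose $t_v\in B$ with $t_v(0^n)=v$. The sections $(t_v^{-1}bt_v)|_{0^n}$ define a homomorphism
\[
 \xi\colon\St_B(n)\to V=\big((B^{(n)})^\ab\big)^{X^n},
\]
whose kernel lies in $M$ by \eqref{eq:comm}. Let $V_1$ be its image and $V_0=\xi(\St_M(n))$. Let $f$ be the exponent of the $\pi$-torsion subgroup of the finitely generated abelian group $V/V_0$. The group of $f$-th powers in $V/V_0$ has no $\pi$-torsion, while $V_1/V_0$ is a finite $\pi$-group. So $V_1\cap V^f\le V_0$. By (a), $H_q^fR(H_q)$ contains some $\St_{H_q}(k)$. By Proposition~\ref{prop:phi}, $\xi$ then maps $\St_B(n+sk)$ into $V_1\cap V^f$. Hence $\St_B(n+sk)\le M$.

\emph{The conditions are necessary.} Suppose that $B$ has the $\pi$-CSP. Its congruence quotients are $\pi$-groups. Let $W\trianglelefteq B^{(n)}$ have $\pi$-index. The preimage of $W$ in $\St_B(n)$ is normal of $\pi$-index there, so its core has $\pi$-index in $B$. Consequently
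\begin{equation}\label{eq:nec}
 \St_B(l)|_{0^n}\le W\qquad\text{for all large }l.
\end{equation}

Let $U\ge R(H_q)$ have $\pi$-index in $H_q$. Take $n=sq+1$. The entry with index $0$ of the tuple defining $B^{(n)}$ is $H_q$, so we may put $W=\phi_0^{-1}(U/R(H_q))$. Choose $t\in B^{(sq)}$ moving $0$. For $g\in\St_{H_q}(k)$, the element $0^{sq}*[t,\beta_1(g)]$ lies in $\St_B(sq+sk)$ and has section $\beta_0(g)$ at $0^n$. For large $k$, \eqref{eq:nec} gives $g\in U$. This proves (a).

Now let $s=2$, and suppose that $U$ contains $\st_{H_q}(\ray)$ but no $\st_{H_q}(0^k)$. From some $k_0$ on, the images of the $\st_{H_q}(0^k)$ in $H_q/U$ are one and the same non-trivial abelian $\pi$-group. Map it onto $\F_p$ for some $p\in\pi$. The resulting character of $\st_{H_q}(0^{k_0})$ kills the stabiliser of $\ray$, so it factors through the section map at $0^{k_0}$. Replacing $q$ by $q+k_0$, we obtain $\chi\colon H_q\to\F_p$ that kills $R(H_q)$ and $\st_{H_q}(\ray)$, but kills no $\st_{H_q}(0^k)$.

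By Lemma~\ref{lem:heis}, there is a homomorphism $\eta$ from $B^{(2q)}$ to the group of unitriangular $3\times3$ matrices over $\F_p$ with
\[
 \eta(\beta_0(g))=1+\chi(g)E_{12},\qquad \eta(\beta_1(g))=1+\chi(g)E_{23}.
\]
Given $k$, take $g\in\st_{H_q}(0^k)$ with $\chi(g)\ne0$. Then
\[
 c=[\beta_0(g),\beta_1(g)]=0^{2k}*[\beta_0(g|_{0^k}),\beta_1(g|_{0^k})]
\]
satisfies $\eta(c)\ne1$ and $0^{2q}*c\in\St_B(2q+2k)$. This contradicts \eqref{eq:nec} for $W=\ker\eta$, and proves (b).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:csp}]
The group $G=\mathcal O_m^d\cong\Z^d$ is fractal, lies in $\Gamma$, and has $\St_G(dk)=G^{m^k}$; see the proof of \cite[Theorem 5.1]{PR}. So $\hG=G$ and (a) holds. In a transitive abelian group, vertex stabilisers are layer stabilisers, so (b) holds too. (For these groups one can also argue directly from the normal generators in \cite[Theorem 5.1]{PR}, by restricting a finite quotient to each $\beta_i(G)$.)

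For the other groups, Examples~\ref{eg:ggs} and~\ref{eg:grig} show that $R(G)\ge\St_{\hG}(3)$, which gives (a). Modulo $R(G)$, the group $\st_{\hG}(0)$ is generated by $b$ or by $E$. These fix $\ray$, which gives (b). Finally, $\hG$ is branch because $\hG^{(q)}=\hG$ and $R(G)$ has finite index. The remaining assertions follow from Theorem~\ref{thm:structure}(iv) and (v).
\end{proof}

\begin{eg}\label{eg:ternary}
Let $m=3$, let $a$ be the rooted cycle $(0\,1\,2)$, and put
\[
 g=(0\,1)(g,g,g),\qquad b_\pm=(a,a^{\pm1},b_\pm),\qquad G_\pm=\langle a,b_\pm,g\rangle .
\]
Both groups are self-similar and fractal. The involution $g$ inverts $a$ and $b_+$, and centralises $b_-$. In particular $a\in G_\pm'$. The subgroup $\langle a,b_\pm\rangle$ has index two and contains $\St_{G_\pm}(1)$.

The group $\langle a,b_-\rangle$ is the Gupta--Sidki $3$-group. It has abelianisation $(\Z/3)^2$, and it has the CSP by \cite{FGU17}. So $G_-$ has the CSP. The exponent sum in $b_-$ is a homomorphism $\varepsilon\colon G_-\to\Z/3$, and $\varepsilon(h)=\sum_x\varepsilon(h|_x)$, as one checks on generators. All sufficiently deep sections of an element $h\in\widehat{G_-}$ lie in $G_-$. So $h\mapsto\sum_{v\in X^n}\varepsilon(h|_v)$, for large $n$, extends $\varepsilon$ to the hull and kills $R(G_-)$. Thus $b_-\notin R(G_-)$. On the other hand, $R(G_-)$ contains every $v*a$, so $b_-\in R(G_-)\St(n)$ for all $n$. Hence (a) fails for $U=R(G_-)$. \emph{So $G_-$ has the CSP, but $\bp_s(G_-)$ does not, for any $s\ge2$.}

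For $G_+$ we have $G_+'=\langle a,b_+\rangle$. So $R(G_+)=\widehat{G_+}\cap\Gamma$ has index two in the hull and contains its first layer stabiliser. Thus (a) holds. Elements of $R(G_+)$ change only finitely many letters of any ray, whereas $g$ changes all letters of $\ray$. So $R(G_+)$ contains the stabiliser of $\ray$ in the hull. Being spherically transitive and proper, it contains no vertex stabiliser of the hull. \emph{So $\bp_s(G_+)$ has the CSP for all $s\ge3$, but not for $s=2$.}
\end{eg}

\end{document}
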